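# A Short Hardness Proof for Partially Ordered Hamiltonian Paths of Width Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Partially Ordered Hamiltonian Path Problem (POHPP) asks for a Hamiltonian path that respects a given partial order on the vertices. Beisegel, Klost, Knorr, Ratajczak, and Scheffler proved that it is NP-complete on proper interval graphs of clique number 5, and hence on graphs of bandwidth, pathwidth, or treewidth 4. We give a short proof of this theorem that needs no graph gadgets. The graph is always the fourth power of a path, and the partial order is a disjoint union of chains.

## 1 Introduction

**Hamiltonian Paths with Precedence.** In many routing tasks, some places must be reached before others. Beisegel, Ratajczak, and Scheffler [3] formalized this requirement for Hamiltonian paths as follows.

**Problem 1.** Partially Ordered Hamiltonian Path Problem (POHPP)

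- **Instance:** A graph $G$ and a partial order $\pi$ on $V(G)$.
- **Question:** Can the vertices of $G$ be listed so that successive vertices are adjacent and $u$ comes before $v$ whenever $u\prec_\pi v$?

They proved NP-completeness on complete bipartite graphs and gave a polynomial-time algorithm for outerplanar graphs. For partial orders of bounded width, a polynomial-time algorithm goes back to Colbourn and Pulleyblank [5].

**Graph Width Parameters.** Without precedence constraints, Hamiltonian paths can be found efficiently in graphs of bounded treewidth [6], and every connected proper interval graph has one [4]. In contrast, Beisegel et al. [1, Theorem 3.1] showed that POHPP is NP-complete on proper interval graphs of clique number 5, and therefore for pathwidth 4. They also showed that pathwidth 3 is tractable.

Their reduction from 3-SAT, which reappears in [2], is the only earlier proof we know of. It joins start, variable, clause, and end gadgets to a backbone path, each with its own adjacencies, and imposes five families of constraints. The variable gadgets require a counting argument, and the clause gadgets a separate routing argument. One must also check that the assembled graph has a proper interval ordering, after which a theorem of Kaplan and Shamir [9] yields the width bounds.

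**Our Contribution.** We reprove this theorem with a graph that depends only on the size of the input: its vertices are consecutive integers, adjacent when they differ by at most 4. The graph class and the widths can be read off from this definition. There are two kinds of constraints, and both directions of the proof rest on one fact: *a gap is too wide for an edge exactly when it contains four consecutive vertices.* As a by-product, hardness holds for a smaller class of graphs and for a restricted class of partial orders.

We keep the overall plan of [1]. The path crosses the graph three times, its second crossing runs along a backbone, and precedence constraints link the occurrences of a variable. The new step is to treat the first and third crossings symmetrically, as the two classes of a 2-coloring. This makes the gadgets unnecessary.

## 2 Preliminaries

**General Notation and Partial Orders.** We write $[m]=\{1,\dots,m\}$. A partial order is a *disjoint union of chains* if its ground set can be partitioned so that two elements are comparable exactly when they lie in the same part. A Hamiltonian path with a fixed direction is *$\pi$-extending* if it visits $u$ before $v$ whenever $u\prec_\pi v$.

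**Graphs and Width Parameters.** We use the standard definitions of proper interval graphs, bandwidth, pathwidth, and treewidth (see [1]). For $N\ge4$, let $G_N$ be the graph on $\{0,1,\dots,N\}$ in which distinct vertices $u,v$ are adjacent if $|u-v|\le4$. This is the *fourth power of a path*.

**Observation 2.1.** *The graph $G_N$ is a proper interval graph of clique number 5. Its bandwidth, pathwidth, and treewidth are 4.*

*Proof.* It is the intersection graph of the equally long intervals $[v,v+4]$, and its maximal cliques are the sets of five consecutive vertices. The natural ordering has bandwidth 4, and the maximal cliques, taken from left to right, form a path decomposition of width 4. None of the three parameters is smaller, since $G_N$ contains $K_5$. ∎

**Complexity.** The only external result we need is the NP-completeness of the following classical problem (Lovász [8]; see [7, Problem SP4]).

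**Problem 2.** Set Splitting

- **Instance:** A finite set $X$ and nonempty subsets $e_1,\dots,e_m$ of $X$, each of size at most 3.
- **Question:** Can $X$ be colored red and blue so that every $e_j$ contains both colors?

We call such a coloring a *splitting*. We write each $e_j$ as a triple, repeating an element if necessary.

## 3 Bandwidth, Pathwidth, and Treewidth

**Theorem 3.1.** *POHPP is NP-complete on proper interval graphs of clique number 5. This holds even if the graph is the fourth power of a path and the partial order is a disjoint union of chains.*

*Proof.* The path itself certifies membership in NP. For hardness, take an instance $X,e_1,\dots,e_m$ of Set Splitting and write its list of triples twice, setting $e_{m+j}=e_j$ for $j\in[m]$.

Let $N=16m+4$ and take the graph $G_N$, which lies in the required class by Observation 2.1. The multiples of 4 form the *backbone*. They cut the other vertices into *cells* of three consecutive vertices. We label every second cell (see Figure 1): for $j\in[2m]$, the vertices of
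$$C_j=\{8j-3,\ 8j-2,\ 8j-1\}$$
receive the three entries of $e_j$ as labels. The partial order $\pi$ consists of the following chains:

- **(P1)** $1\prec N\prec N-4\prec\dots\prec4\prec0\prec N-1$;
- **(P2)** for each $x\in X$, the vertices with label $x$ in increasing order.

No vertex of (P1) is labeled, so these chains are disjoint. The construction takes polynomial time.

```
vertex  0  1  2  3  4  5  6  7  8  9 10 11 12 13 14 15 16 17 18 19 20
label                  x  y  z                 x  y  z
color   |  R  B  B  |  R  R  B  |  R  B  B  |  R  R  B  |  R  B  B  |
```

**Figure 1.** The construction for the single triple $(x,y,z)$, with bars marking the backbone. The colors come from the splitting in which only $z$ is blue. The resulting path is 1, 5, 6, 9, 13, 14, 17, 20, 16, 12, 8, 4, 0, 2, 3, 7, 10, 11, 15, 18, 19.

**From a $\pi$-extending Hamiltonian path to a splitting.** Let $\mathcal P$ be such a path. Call a vertex *early* if $\mathcal P$ visits it before $N$, and *late* otherwise.

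**Claim 3.2.** *Every $C_j$ contains an early vertex and a late vertex.*

*Proof of the claim.* Consider the subpaths of $\mathcal P$ from $1$ to $N$ and from $0$ to $N-1$. Each starts below and ends above the four consecutive vertices $C_j\cup\{8j\}$. No edge jumps over these vertices, so each subpath meets them. By (P1), $\mathcal P$ visits $8j$ strictly between $N$ and $0$, so neither subpath contains $8j$. Hence both meet $C_j$, the first in an early vertex and the second in a late one. ◁

Color $x\in X$ red if it labels an early vertex in $C_{m+1}\cup\dots\cup C_{2m}$, and blue otherwise. Let $j\in[m]$. The early vertex in $C_{m+j}$ shows that $e_j$ has a red element. Now take a late vertex in $C_j$, and let $x\in e_j$ be its label. By (P2), all larger vertices with label $x$ are late too, so $x$ is blue. Thus the coloring is a splitting.

**From a splitting to a $\pi$-extending Hamiltonian path.** Give each labeled vertex the color of its label, and color the unlabeled cells as follows.

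1. Color $1$ red and $N-1$ blue.
2. For each backbone vertex $b\notin\{0,N\}$, exactly one of $b-1$ and $b+1$ is labeled. Give the other one the opposite color.
3. Give the middle vertex of each unlabeled cell the color opposite to that of the cell's first vertex.

Every vertex of an unlabeled cell is colored exactly once. Moreover, every cell contains both colors: the labeled cells because we started from a splitting, and the others by Step 3.

**Claim 3.3.** *Any four consecutive vertices include a red one and a blue one.*

*Proof of the claim.* Exactly one of the four is a backbone vertex $b$. If it is the first or the last, the other three form a cell. Otherwise they include $b-1$ and $b+1$, whose colors differ by Step 2. ◁

Let $\mathcal P$ list **the red vertices in increasing order, then the backbone in decreasing order, then the blue vertices in increasing order**.

By Claim 3.3, successive vertices of the same color differ by at most 4 and are therefore adjacent. Successive backbone vertices are adjacent as well. The last red vertex lies in the last cell, so it is adjacent to $N$. The first blue vertex lies in the first cell, so it is adjacent to $0$. Hence $\mathcal P$ is a Hamiltonian path.

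It satisfies (P1) because $1$ is red and $N-1$ is blue. It satisfies (P2) because vertices with the same label have the same color. ∎

Together with Observation 2.1, this gives the statement for the width parameters.

**Corollary 3.4.** *POHPP is NP-complete on graphs whose bandwidth, pathwidth, and treewidth are all equal to 4.*

**A note on 3-SAT.** The simplification does not depend on our choice of Set Splitting, which serves to make $\pi$ a union of chains. Given a 3-SAT formula with $n$ variables and $m$ clauses, let $N=8(n+m)+4$. Label $C_1,\dots,C_n$ with the triples $(x_i,\bar x_i,\bar x_i)$, and label $C_{n+1},\dots,C_{n+m}$ with the clauses. Keep (P1), and replace (P2) by $u\prec v$ whenever $u$ lies in a variable cell, $v$ lies in a clause cell, and their labels agree.

Given a $\pi$-extending Hamiltonian path, consider the labels of the early vertices in clause cells. By Claim 3.2, they meet every clause. They contain no complementary pair, since otherwise an entire variable cell would be early. So the formula is satisfiable.

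Conversely, given a satisfying assignment, color red all vertices with true labels in the variable cells, and exactly one such vertex in each clause cell. Color the other labeled vertices blue. Every labeled cell now has both colors, so the construction above yields a Hamiltonian path satisfying (P1). A new constraint $u\prec v$ has $u<v$, so it could fail only if $u$ is blue and $v$ is red. But a red $v$ has a true label, and then $u$ is red too.

## 4 Open Problems

The complexity of POHPP for treewidth 3 is left open in [1, 2]. Our reduction does not reach this case, since it needs separators with one backbone vertex and three further vertices.

The number of chains in Theorem 3.1 cannot be bounded by a constant unless P = NP [5]. It is natural to ask whether POHPP on fourth powers of paths is fixed-parameter tractable in the number of chains. This is a concrete special case of the question in [1] about combining graph width with the width of the partial order.
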